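\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{res}{Result}
\newtheorem{prob}{Problem}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\EndProof}{\hfill$\Box$\medskip}
\newcommand{\step}{\smallskip\noindent}

\begin{document}

\title[Derivations and Real Multiplication]{Unbounded Derivations of Simple $C^\ast$-Algebras\\ and Real Multiplication}
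\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a flow on a simple unital $C^\ast$-algebra $\Aa$ and let $\delta$ be a $\ast$-derivation from the smooth elements of $\alpha$ into $\Aa$. Does $\delta$ generate a flow? Kishimoto proved in 1984 that it does when $\Aa$ is separable and $\alpha$ is approximately inner. This article shows that the answer is no in general, for an arithmetic reason. The times at which $\alpha$ is inner may form a lattice attached to a real quadratic field. Whenever they do, there is a derivation with H\"older continuous values, no extension of which is a generator. For almost periodic flows this is the only obstruction: in its absence every $\delta$ is an inner perturbation of an invariant derivation and its closure is a generator. As applications, the Kronecker flows on the irrational rotation algebras are classified in this respect, and every simple noncommutative torus is shown to carry a derivation of its $C^1$ elements with no generator extension.
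\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect-intro}

\noindent Let $\Aa$ be a unital $C^\ast$-algebra and let $\alpha$ be a {\em flow} on $\Aa$, that is, a pointwise norm continuous one-parameter group of $\ast$-automorphisms. Its generator is denoted by $\delta_\alpha$, the domain of $\delta_\alpha^n$ by $\Aa_n$, and the algebra of smooth elements by $\Aa_\infty=\bigcap_n\Aa_n$. A $\ast$-derivation $\delta:\Aa_\infty\to\Aa$ plays the role of a continuous vector field tangent to the orbits of $\alpha$. It is called a {\em pregenerator} if it is closable and its closure generates a flow. It has a {\em generator extension} if it is a restriction of the generator of some flow, which is a weaker property.

In the commutative case such a vector field need not be integrable. For the rotations of the circle, $\delta=f\,d/dx$ with $f$ merely continuous, and the equation $\dot x=f(x)$ may have several solutions through a point. The trouble comes from the variation of the coefficient $f$, which lives in the center of the algebra. A simple algebra has no room for such a coefficient, and the known theorems for flows on simple algebras give integrability with no regularity assumption on the values of $\delta$. They require, however, an extra hypothesis on the flow. This leaves the following question.

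\begin{prob}
\label{prob-main}
Let $\alpha$ be a flow on a simple unital $C^\ast$-algebra $\Aa$. Is every $\ast$-derivation $\delta:\Aa_\infty\to\Aa$ a pregenerator? If not, which property of $\alpha$ is responsible?
\hfill$\Box$
\end{prob}

\noindent The first question will be answered in the negative. The second will be answered completely for almost periodic flows.

\subsection{Definitions and Previous Results}

The main known case of Problem~\ref{prob-main} concerns {\em approximately inner} flows, namely pointwise limits of flows of the form $\Ad e^{\imath th}$ with $h=h^\ast\in\Aa$.

\begin{res}[\cite{Ki84}]
\label{res-kish}
If $\Aa$ is simple, separable and unital and $\alpha$ is approximately inner, then every $\ast$-derivation $\Aa_\infty\to\Aa$ is a pregenerator.
\end{res}

\noindent This is quoted for comparison only. The proofs below use the next three results, none of which needs separability. The notation $\ad h=[h,\cdot\,]$ is used throughout.

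\begin{res}[\cite{Lo79,BEJ84}, see \cite{Br86}]
\label{res-cont}
For any derivation $\delta:\Aa_\infty\to\Aa$ there are $K$ and $m$ such that $\|\delta(a)\|\leq K\sum_{k=0}^m\|\delta_\alpha^k(a)\|$ for all $a\in\Aa_\infty$.
\end{res}

\begin{res}[\cite{Sa68}]
\label{res-sakai}
Every bounded derivation of a simple unital $C^\ast$-algebra is inner.
\end{res}

\begin{res}[\cite{Ki81}]
\label{res-outer}
Let $\gamma_1,\dots,\gamma_n$ be outer automorphisms of a simple unital $C^\ast$-algebra and let $\kappa>0$. Every nonzero hereditary $C^\ast$-subalgebra contains a positive element $a$ of norm one with $\|a\gamma_i(a)\|<\kappa$ for all $i$.
\end{res}

\noindent From now on $\Aa$ is simple and unital. If $\alpha_p=\Ad u$ for a unitary $u\in\Aa$, then $\alpha_t(u)$ implements $\alpha_p$ as well. Since the center is trivial, $\alpha_t(u)=e^{\imath\chi t}u$ for a unique $\chi\in\RM$. The pairs $(p,\chi)$ obtained in this way form a subgroup $\Lambda(\alpha)$ of $\RM^2$, called the {\em characteristic invariant} of the flow.

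\begin{defini}
\label{def-rm}
The flow $\alpha$ will be said to have real multiplication if $\Lambda(\alpha)$ spans $\RM^2$.
\end{defini}

\noindent The name is justified by Lemma~\ref{lem-lattice}: in this case $\Lambda(\alpha)$ is a lattice on which a unit of a real quadratic field acts.

\subsection{Main Results}

\begin{theo}
\label{th-rm}
Let $\alpha$ be a flow with real multiplication on a simple unital $C^\ast$-algebra $\Aa$. There is a $\ast$-derivation $\delta:\Aa_1\to\Aa$ such that

(i) $\delta$ is a limit of inner $\ast$-derivations, uniformly on $\{a\in\Aa_1\,;\,\|\delta_\alpha(a)\|\leq1\}$,

(ii) for each $0<s<1$ there is $C_s$ with $\|\alpha_t(\delta(a))-\delta(a)\|\leq C_s|t|^s\|\delta_\alpha(a)\|$,

(iii) the restriction of $\delta$ to $\Aa_\infty$ has no generator extension.
\end{theo}

\noindent By (i), $\pm\delta$ are dissipative and $\delta$ is annihilated by every trace. Hence the failure in (iii) is not due to one of the elementary obstructions to generation.

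A flow is {\em almost periodic} if all its orbits in $\Aa$ are norm precompact. For such flows Theorem~\ref{th-rm} has a converse.

\begin{theo}
\label{th-ap}
Let $\alpha$ be an almost periodic flow on a simple unital $C^\ast$-algebra $\Aa$. The following are equivalent:

(i) every $\ast$-derivation $\Aa_\infty\to\Aa$ is a pregenerator,

(ii) every $\ast$-derivation $\Aa_\infty\to\Aa$ has a generator extension,

(iii) every $\ast$-derivation $\Aa_\infty\to\Aa$ has the form $\delta_0+\imath\ad h$, where $\delta_0$ commutes with $\alpha$ and $h=h^\ast\in\Aa$,

(iv) $\alpha$ does not have real multiplication.
\end{theo}

\noindent Theorem~\ref{th-rm} holds for arbitrary flows, but the converse is proved here only in the almost periodic case. The present work does not decide whether (iv) implies (i) for every flow.

Both alternatives occur on the irrational rotation algebra $\Aa_\theta$, generated by two unitaries with $VU=e^{2\imath\pi\theta}UV$. The {\em Kronecker flow} of slope $\rho\in\RM$ is given by $\alpha_t(U)=e^{\imath t}U$ and $\alpha_t(V)=e^{\imath\rho t}V$.

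\begin{coro}
\label{cor-kron}
For the Kronecker flow of slope $\rho$ on $\Aa_\theta$, the answer to the first question of Problem~\ref{prob-main} is negative if and only if $\theta$ and $\rho$ are irrational elements of the same real quadratic field.
\end{coro}

\noindent For instance $\theta=\rho=\sqrt2$ gives a counterexample. When the flow is replaced by the full torus action, the arithmetic condition disappears.

\begin{theo}
\label{th-torus}
Every simple noncommutative $d$-torus, $d\geq2$, admits a $\ast$-derivation defined on the $C^1$ elements of the canonical action of $\TM^d$, whose restriction to the Laurent polynomials has no generator extension.
\end{theo}

\subsection{Historical Comments}

Derivations defined on the smooth elements of a group action were much studied in the eighties under the name of noncommutative vector fields. Bratteli's lecture notes \cite{Br86} give an account of that period. For flows on commutative algebras, Bratteli, Digernes, Goodman and Robinson \cite{BDGR85} proved that a derivation from $\Aa_\infty$ into $\Aa_1$ is a pregenerator, a hypothesis which Theorem~\ref{th-rm}(ii) just misses. On noncommutative tori, Bratteli, Elliott and J{\o}rgensen \cite{BEJ84} split a derivation into an invariant and an approximately inner part, and proved generation when its values are smooth enough. Generation on simple algebras, without conditions on the values, is the subject of \cite{Ki84} for flows and of \cite{BK86} for compact abelian groups. The periodic case of Theorem~\ref{th-ap} belongs to that line of work. No counterexample to Problem~\ref{prob-main} appears to have been known.

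Several ingredients of the proofs have earlier sources. The relation $p\chi\in2\pi\ZM$ on $\Lambda(\alpha)$ goes back to the outer invariant of Connes \cite{Co77}. It is the {\em resonance} equation studied by Houdayer and Marrakchi \cite{HM26} for actions on factors, and no novelty is claimed for Lemma~\ref{lem-lattice}. Real multiplication for noncommutative tori was proposed by Manin \cite{Ma04}. The hyperbolic action of a unit on the underlying lattice, used in Section~\ref{ssect-proofrm}, is described in \cite{Mar08} and \cite[Section 5]{BMR10}. That such an action can produce asymptotically commuting observables is known from the noncommutative cat map \cite{BNS91}. The Appendix relies on the classical fact that even and odd truncations of a Jacobi matrix with fast growing entries can have different limits \cite{Ak65}. Section~\ref{sect-ap} uses the Fourier decomposition of derivations as in \cite{BEJ84}, their extension to weak closures as in \cite{Ik86}, and the description of ergodic abelian actions by eigenunitaries \cite{OPT80}.

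\subsection{Organization of the Paper}

Section~\ref{sect-rm} derives Theorem~\ref{th-rm} from a statement about chains of almost commuting unitaries, Proposition~\ref{prop-chain}, whose proof is deferred to the Appendix (Section~\ref{sect-app}). Section~\ref{sect-ap} proves Theorem~\ref{th-ap}. Section~\ref{sect-tori} contains the applications to noncommutative tori.

\section{Flows with Real Multiplication}
\label{sect-rm}

\noindent The plan is to place inside $\Aa$ an infinite spin chain whose remote sites are almost central. A Hamiltonian with rapidly growing couplings then defines a derivation on $\Aa_1$, although it carries signals from infinity in finite time.

\subsection{The Lattice of Inner Times}

\begin{lemma}
\label{lem-lattice}
Exactly one of the following holds:

(a) $\Lambda(\alpha)\subset\RM\times\{0\}$,

(b) $\Lambda(\alpha)=\ZM\,(p,\chi)$ with $p\chi\neq0$,

(c) $\alpha$ has real multiplication.

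\noindent In case (c), $\Lambda(\alpha)$ is a lattice, $p\chi\in2\pi\ZM\setminus\{0\}$ for each of its nonzero elements, and there is a quadratic irrational unit $\epsilon>1$ such that $T(p,\chi)=(\epsilon^{-1}p,\epsilon\chi)$ maps $\Lambda(\alpha)$ onto itself.
\end{lemma}

\Proof If $\alpha_p=\Ad u$ then $\alpha_p(u)=u$, so that $p\chi\in2\pi\ZM$. If $p=0$ then $u$ is a scalar and $\chi=0$. Hence, if $\Lambda(\alpha)$ does not span $\RM^2$, it lies on a line $\chi=\kappa p$. If (a) fails then $\kappa\neq0$, and each nonzero element satisfies $p^2\geq2\pi/|\kappa|$, which gives (b).

In case (c), the nondegenerate bilinear form $(p\chi'+p'\chi)/2\pi$ is integer valued on $\Lambda(\alpha)$, which is therefore a lattice. In a basis, $p\chi/2\pi$ is an indefinite integral binary form. If it represented zero nontrivially, both its null lines would be rational, and $\Lambda(\alpha)$ would contain some $(0,\chi)\neq0$. This is impossible, so the discriminant is not a square. Pell's equation then provides an automorph of determinant one and infinite order. Its square, or the inverse of its square, has the form $T$.
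\EndProof

\subsection{Chains of Weyl Pairs}
\label{ssect-chain}

A {\em Weyl pair} will be a pair of unitaries $(u,v)$ with $vuv^\ast=e^{-\imath\vartheta}u$ for some $\vartheta\in[3/5,2/3]$. Functions on the unit circle are written as functions of the angle, so that conjugation by $v$ translates $f(u)$ by $\vartheta$. Two smooth functions $f_0,f_1$ with values in $[0,1]$ are fixed once and for all: $f_0$ equals $1$ on $[-1/2,1/2]$ and is supported in $[-3/5,3/5]$, while $f_1$ equals $1$ on $[-3/5,3/5]$ and is supported in $[-7/10,7/10]$. With a Weyl pair are associated the contractions
$$z=v^3\,,\qquad e=f_0(u)\,,\qquad x=zf_1(u)\,,\qquad g=z^\ast ez\,.$$
The arc $[-7/10,7/10]$ and its translates by $\pm3\vartheta$ are pairwise disjoint. Consequently
\begin{equation}
\label{eq-rel}
x^\ast e=0\,,\qquad x^\ast xe=e\,,\qquad xg=x^\ast g=0\,.
\end{equation}
In the language of spin systems, $e$ marks a spin down, $x$ raises it, and $g$ marks a vacant site. For $f$ smooth, $\|[f(u),a]\|\leq\sum_l|l\hat f(l)|\,\|[u,a]\|$. Thus, if $y$ is one of these four elements or its adjoint,
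\begin{equation}
\label{eq-letter}
\|[y,a]\|\leq C\max\{\|[u,a]\|,\|[v,a]\|\}\,,\qquad a\in\Aa\,,
\end{equation}
with $C$ an absolute constant.

\begin{proposi}
\label{prop-chain}
There is an absolute constant $\eta>0$ with the following property. Let $(u_j,v_j)_{j\geq1}$ be Weyl pairs in $\Aa$ such that

(a) $\|[y,y']\|\leq\eta\,4^{-j}$ whenever $y\in\{u_i,v_i\}$, $y'\in\{u_j,v_j\}$ and $i<j$,

(b) $\lim_j\|[v_j,a]\|=0$ for every $a\in\Aa$.

\noindent Let $\Dd$ be the $\ast$-algebra generated by the associated elements $x_j,e_j,g_j$. Then
\begin{equation}
\label{eq-delta}
\delta(a)=\imath\sum_{j\geq1}[h_j,a]\,,\qquad h_j=2^j\,(x_jx_{j+1}^\ast+x_{j+1}x_j^\ast)\,,
\end{equation}
defines a $\ast$-derivation $\Dd\to\Aa$ which has no generator extension.
\end{proposi}

\noindent The proof is given in Section~\ref{sect-app}.

\subsection{Proof of Theorem~\ref{th-rm}}
\label{ssect-proofrm}

For $\lambda=(p,\chi)\in\Lambda(\alpha)$ let $U_\lambda$ be a unitary implementing $\alpha_p$. It belongs to $\Aa_\infty$, and for $\mu=(p',\chi')\in\Lambda(\alpha)$ and $a\in\Aa_1$,
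\begin{equation}
\label{eq-U}
U_\lambda U_\mu U_\lambda^\ast=e^{\imath p\chi'}U_\mu\,,\qquad
\|\delta_\alpha(U_\lambda)\|=|\chi|\,,\qquad
\|[U_\lambda,a]\|\leq|p|\,\|\delta_\alpha(a)\|\,.
\end{equation}
Let $\lambda_0=(p,\chi)$ be a nonzero element and let $\mu=T\lambda_0$. By Lemma~\ref{lem-lattice}, $\epsilon p\chi/2\pi$ is irrational. Hence there is an integer multiple $\lambda$ of $\lambda_0$ for which $(U_\mu,U_\lambda)$ is a Weyl pair. The phase $p\chi'$ in (\ref{eq-U}) is invariant by $T$. So, for any positive integer $m$,
$$u_j=U_{T^{n_j}\mu}\,,\qquad v_j=U_{T^{n_j}\lambda}\,,\qquad n_j=mj^2\,,$$
are Weyl pairs as well. For $y\in\{u_j,v_j\}$, with $C$ independent of $m$ and $j$,
\begin{equation}
\label{eq-scale}
\|\delta_\alpha(y)\|\leq C\epsilon^{n_j}\,,\qquad
\|[y,a]\|\leq C\epsilon^{-n_j}\|\delta_\alpha(a)\|\,.
\end{equation}
Condition (b) of Proposition~\ref{prop-chain} follows by density of $\Aa_1$. The commutators in condition (a) are at most $C^2\epsilon^{-m(2j-1)}$, so that (a) holds once $m$ is large enough. Such an $m$ is now fixed.

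By (\ref{eq-letter}) and (\ref{eq-scale}), $\|[h_j,a]\|\leq C2^j\epsilon^{-n_j}\|\delta_\alpha(a)\|$. Therefore the series (\ref{eq-delta}) defines $\delta$ on all of $\Aa_1$, and (i) holds. Since $\Dd\subset\Aa_\infty$, Proposition~\ref{prop-chain} gives (iii).

The element $\delta_\alpha(x_j)$ is a linear combination of $z_jf_1(u_j)$ and $z_jf_1'(u_j)$ with coefficients $O(\epsilon^{n_j})$, and both of these satisfy (\ref{eq-letter}). Consequently
$$\|\delta_\alpha([h_j,a])\|\leq\|[\delta_\alpha(h_j),a]\|+\|[h_j,\delta_\alpha(a)]\|
\leq C2^j\epsilon^{n_{j+1}-n_j}\|\delta_\alpha(a)\|\,.$$
Combining the two estimates, for $0<s<1$,
\begin{align*}
\|\alpha_t([h_j,a])-[h_j,a]\|
&\leq C2^j\epsilon^{-n_j}\min\{1,|t|\epsilon^{n_{j+1}}\}\,\|\delta_\alpha(a)\|\\
&\leq C2^j\epsilon^{sn_{j+1}-n_j}|t|^s\,\|\delta_\alpha(a)\|\,.
\end{align*}
The right hand side is summable over $j$, because $sn_{j+1}-n_j\sim-(1-s)mj^2$. This proves (ii).
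\EndProof

\section{Almost Periodic Flows}
\label{sect-ap}

\noindent In this section $\alpha$ is almost periodic. It will be shown that the nonzero Fourier components of a derivation are always inner. In the absence of real multiplication, a commutator estimate then bounds its Fej\'er approximants uniformly.

\subsection{Fej\'er Approximants}
\label{ssect-fejer}

The flow extends to a continuous action $\beta$ of the Bohr compactification $G$ of $\RM$, whose characters are identified with the real numbers. Let
$$\Aa(\chi)=\{a\in\Aa\,;\,\alpha_t(a)=e^{\imath\chi t}a\ \ \forall t\}\,,\qquad
\EM_\chi=\int_G\overline{\chi(k)}\,\beta_k\,dk\,.$$
Then $\EM_\chi$ is a contractive projection onto $\Aa(\chi)$, and $\EM_0$ is a faithful conditional expectation onto $\Bb=\Aa(0)$. Let $\Aa_c$ be the linear span of the $\Aa(\chi)$'s. The Bochner--Fej\'er kernels \cite{Be32} form a net of nonnegative trigonometric polynomials $F$ on $G$, of integral one, converging to the point mass at the identity. As $\beta$ commutes with $\alpha$, averaging against them shows that $\Aa_c$ is dense in the Fr\'echet space $\Aa_\infty$.

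For a linear map $D:\Aa_c\to\Aa$ and $r>0$, let
$$N_r(D)=\sup\{\|D(x)\|\,;\,x\in\Aa(\chi),\ |\chi|\leq r,\ \|x\|\leq1\}\,.$$
If $\delta:\Aa_\infty\to\Aa$ is a $\ast$-derivation, Result~\ref{res-cont} shows that $N_r(\delta)<\infty$ for all $r$. It also allows the following derivations to be defined pointwise on $\Aa_\infty$:
$$\delta_\nu=\int_G\overline{\nu(k)}\,\beta_k\delta\beta_k^{-1}\,dk\,,\qquad
\delta^F=\int_GF(k)\,\beta_k\delta\beta_k^{-1}\,dk\,.$$
The component $\delta_\nu$ maps $\Aa(\chi)$ into $\Aa(\chi+\nu)$. Both $\delta_0$ and $\delta^F$ are $\ast$-derivations, and $\delta^F-\delta_0$ is a finite linear combination of the $\delta_\nu$ with $\nu\neq0$. Moreover $\delta^F\to\delta$ pointwise, while $N_r(\delta_\nu)$ and $N_r(\delta^F)$ are at most $N_r(\delta)$.

\begin{lemma}
\label{lem-inv}
A $\ast$-derivation $\delta_0:\Aa_\infty\to\Aa$ commuting with $\alpha$ is a pregenerator.
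\end{lemma}

\Proof Since $\delta_0$ is a bounded operator on each $\Aa(\chi)$, the maps $\gamma_t=e^{t\delta_0}$ form a group of $\ast$-automorphisms of $\Aa_c$. They commute with $\EM_0$ and are isometric on the $C^\ast$-algebra $\Bb$. Faithfulness of $\EM_0$ gives
$$\|a\|^2=\sup\{\|\EM_0(b^\ast a^\ast ab)\|\,;\,b\in\Aa_c,\ \|\EM_0(b^\ast b)\|\leq1\}\,.$$
Hence the $\gamma_t$ are isometric and extend to a flow. The dense invariant subspace $\Aa_c$ is a core for its generator. By Result~\ref{res-cont} and the density of $\Aa_c$ in $\Aa_\infty$, this generator extends $\delta_0$.
\EndProof

\subsection{A Matrix Decomposition}
\label{ssect-matrix}

Let $\omega$ be a pure state of $\Bb$. Being simple, $\Aa$ can be identified with its image in the GNS representation of the invariant state $\omega\circ\EM_0$. Let $\Omega$ be the cyclic vector and let $\Mm=\Aa''$. The action of $G$ extends to $\Mm$, with eigenspaces $\Mm(\chi)$. By the Kaplansky theorem and the normality of $\EM_\chi$, the unit ball of $\Aa(\chi)$ is $\sigma$-weakly dense in that of $\Mm(\chi)$.

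The algebra $\Mm(0)=\Bb''$ acts irreducibly on $\overline{\Bb\Omega}$. So it has a minimal projection $q_0$ with $q_0\Omega=\Omega$. If $x\in\Mm(\chi)q_0$, then $x^\ast x\in\CM q_0$. It follows that each nonzero space $q_0\Mm(\chi)q_0$ is spanned by a unitary $w_\chi$ of $q_0\Mm q_0$. The corresponding $\chi$'s form a subgroup $\Gamma$ of $\RM$, and
$$w_\chi w_\nu=\sigma(\chi,\nu)\,w_\nu w_\chi\,,\qquad\chi,\nu\in\Gamma\,,$$
for a bicharacter $\sigma$.

Let $(s_i)_{i\in I}$ be a maximal family of partial isometries $s_i\in\Mm(\chi_i)$ having initial projection $q_0$ and mutually orthogonal ranges $q_i=s_is_i^\ast$, and containing $s_0=q_0$. By maximality the projection $q=1-\sum_iq_i\in\Mm(0)$ satisfies $q\Mm(\chi)q_0=0$ for all $\chi$. Thus $q\Aa\Omega=0$ and $q=0$. An element $x\in\Mm(\chi)$ is therefore determined by its entries
\begin{equation}
\label{eq-entries}
s_i^\ast xs_j\in q_0\,\Mm(\chi-\chi_i+\chi_j)\,q_0\,.
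\end{equation}
For $y\in q_0\Mm q_0$ let $\tilde y=\sum_is_iys_i^\ast$. Let $\Uu\subset\Mm(0)$ be the group of unitaries $\sum_it_iq_i$ with $|t_i|=1$. It is abelian, hence it has an invariant mean.

The state $\omega$ is now chosen so that $\Gamma=\{0\}$ if this is possible, in which case $r=1$. Otherwise $\omega$ is arbitrary and $r$ denotes a fixed positive element of $\Gamma$. In that second case each $s_i$ is multiplied on the right by a power of $w_r$, so as to achieve $|\chi_i|\leq r$ for all $i$.

\begin{lemma}
\label{lem-column}
If $\Gamma\neq\{0\}$, then for each $R>0$ there are finitely many $x_l\in\Aa(\xi_l)$ with $\xi_l\geq R$ and $\sum_lx_l^\ast x_l=1$.
\end{lemma}

\Proof By the choice made above, the group attached to any pure state $\omega'$ of $\Bb$ is nonzero. So there are $\xi\geq R$ and $x\in\Aa(\xi)$ with $\omega'(x^\ast x)>0$. The closed ideal of $\Bb$ generated by all such $x^\ast x$ is annihilated by no pure state, and is thus equal to $\Bb$. Since $\Aa(\xi)\Bb\subset\Aa(\xi)$, some finite sum $b=\sum_lx_l^\ast x_l$ is invertible. It suffices to replace $x_l$ by $x_lb^{-1/2}$.
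\EndProof

\subsection{Homogeneous Derivations}

\begin{proposi}
\label{prop-homog}
Let $\nu\neq0$. Let $D$ be a derivation of $\Aa_c$ mapping each $\Aa(\chi)$ into $\Aa(\chi+\nu)$, with $N_R(D)<\infty$ for all $R$. Then $D=\ad h$ for some $h\in\Aa(\nu)$.
\end{proposi}

\Proof (i) The bitransposes $D:\Aa(\chi)^{\ast\ast}\to\Aa(\chi+\nu)^{\ast\ast}$ satisfy the Leibniz rule in $\Aa^{\ast\ast}$, by separate continuity of the product. The normal map $\pi:\Aa^{\ast\ast}\to\Mm$ sends the unit ball of $\Aa(\chi)^{\ast\ast}$ onto that of $\Mm(\chi)$. Let $P\in\Bb^{\ast\ast}$ be the support of the restriction of $\pi$ to $\Bb^{\ast\ast}$. If $x\in\Aa(\chi)^{\ast\ast}$ and $\pi(x)=0$, then $x^\ast xP=0$, so that $xP=0$ and $D(x)P=-xD(P)$. As $\pi(P)=1$, this gives $\pi(D(x))=0$. Hence $D$ extends, with the same bounds, to a derivation of the span of the $\Mm(\chi)$'s.

\step (ii) Let $k\in\Mm(\nu)$ be the mean of $D(u)u^\ast$ over $u\in\Uu$. Then $D-\ad k$ vanishes on $\Uu$, hence on the $q_i$'s. So it maps $s_i$ to $s_ib_i$, where $b_i\in q_0\Mm(\nu)q_0$ and $b_0=0$. If $\nu\notin\Gamma$ all the $b_i$ vanish. If $\nu\in\Gamma$ they are uniformly bounded, because then $|\chi_i|\leq r$. In both cases
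$$D'=D-\ad\Big(k+\sum_is_ib_is_i^\ast\Big)$$
vanishes on all the $q_i$ and $s_i$, and therefore on the $s_i^\ast$. Thus
\begin{equation}
\label{eq-Dentries}
s_i^\ast D'(x)s_j=D'(s_i^\ast xs_j)\,.
\end{equation}
If $\nu\notin\Gamma$, then $D'(w_\chi)\in q_0\Mm(\chi+\nu)q_0=0$ for $\chi\in\Gamma$, and $D'=0$.

\step (iii) Let $\nu\in\Gamma$. Then $D'(w_\chi)=c(\chi)w_\nu w_\chi$, and the Leibniz rule reads
$$c(\chi+\chi')=c(\chi)+\sigma(\chi,\nu)\,c(\chi')\,.$$
If $\sigma(\cdot,\nu)$ is not identically one, exchanging $\chi$ and $\chi'$ shows that $c=c_0(1-\sigma(\cdot,\nu))$ for a constant $c_0$. By (\ref{eq-Dentries}), $D'=c_0\ad\tilde w_\nu$.

Otherwise $\tilde w_\nu$ is central in $\Mm$ and $c$ is additive. The additive function $c(\chi)-\chi c(r)/r$ is $r$-periodic and bounded on $\Gamma\cap[0,r]$, hence zero. So $c(\chi)=c_0\chi$. With $H=\sum_i\chi_iq_i\in\Mm$, equations (\ref{eq-entries}) and (\ref{eq-Dentries}) give $D'(x)=c_0\tilde w_\nu(\chi x-[H,x])$ on $\Mm(\chi)$. Thus, for some $k'\in\Mm$,
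$$D(x)=c_0\,\chi\,\tilde w_\nu x+[k',x]\,,\qquad x\in\Aa(\chi)\,.$$
With the elements $x_l$ of Lemma~\ref{lem-column} this leads to
$$\Big\|\sum_l\xi_l^{-1}x_l^\ast D(x_l)-c_0\tilde w_\nu\Big\|\leq\frac{2\|k'\|}{R}\,.$$
The sum belongs to $\Aa$ and $R$ is arbitrary. So $c_0\tilde w_\nu$ is a central element of $\Aa$, namely a scalar. Since $\nu\neq0$, it follows that $c_0=0$.

\step (iv) In every case $D$ is implemented by an element of $\Mm$, and so extends to a bounded derivation of $\Aa$. By Result~\ref{res-sakai}, $D=\ad h'$ with $h'\in\Aa$. Then $h=\EM_\nu(h')$ satisfies $[h,x]=\EM_{\chi+\nu}([h',x])=D(x)$ for $x\in\Aa(\chi)$.
\EndProof

\subsection{A Commutator Estimate}

The absence of real multiplication is used only in the next statement.

\begin{proposi}
\label{prop-gap}
If $\alpha$ does not have real multiplication, there is $C$ such that $\|h\|\leq C\,N_r(\ad h)$ for every $h=h^\ast\in\Aa_c$ with $\EM_0(h)=0$.
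\end{proposi}

\Proof By homogeneity it is enough to bound $\|h\|$ when $N_r(\ad h)\leq1$. By density, $\|[h,x]\|\leq\|x\|$ then holds for $x\in\Mm(\chi)$, $|\chi|\leq r$.

\step (i) Averaging $uhu^\ast$ over $\Uu$ gives $\|h-\sum_iq_ihq_i\|\leq1$. If $\Gamma=\{0\}$, the entries $s_i^\ast hs_i$ vanish by (\ref{eq-entries}), so that $\|h\|\leq1$. Let then $\Gamma\neq\{0\}$ and let
$$y=q_0hq_0=\sum_{\nu\in S}c_\nu w_\nu\,,$$
with $S\subset\Gamma$ finite. Since $s_i^\ast hs_i-y=s_i^\ast[h,s_i]q_0$, it follows that $\|h-\tilde y\|\leq2$.

The goal of the next two steps is to find a finite sum $Y=\sum_pY_p$ in $\Mm$ such that
\begin{equation}
\label{eq-Y}
\|h-Y\|\leq C_1\,,\qquad Y_p\,a=\alpha_p(a)\,Y_p\quad(a\in\Aa)\,,
\end{equation}
where $C_1$ does not depend on $h$ and $\alpha_p$ is outer for every $p\neq0$ occurring in the sum. If $\Gamma$ is cyclic, the $w_\chi$ commute, $\tilde y$ is central, and $Y=Y_0=\tilde y$ will do. So $\Gamma$ may be assumed dense in $\RM$.

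\step (ii) There is $p_0>0$ such that $\alpha_p$ is outer for $0<|p|<p_0$. Indeed, this is clear in case (b) of Lemma~\ref{lem-lattice}. In case (a), a unitary $u$ implementing $\alpha_p$ lies in the center of $\Bb$, so $uq_0\in\CM q_0$. Then $e^{\imath p\chi}w_\chi=uw_\chi u^\ast=w_\chi$ for all $\chi\in\Gamma$, which forces $p=0$. A Schwartz function $f$ is fixed, such that $\hat f(p)=\int f(t)e^{-\imath tp}dt$ is supported in $(-p_0,p_0)$ and $\hat f(0)=1$.

\step (iii) For $\chi\in\Gamma$ with $|\chi|\leq r$, $\|w_\chi yw_\chi^\ast-y\|\leq1$. By subadditivity this norm is at most $1+|\chi|/r$ for every $\chi\in\Gamma$. Let $L$ be the closure in $\RM\times U(1)^S$ of the group of the points $(\chi,(\sigma(\chi,\nu))_{\nu\in S})$, $\chi\in\Gamma$. By continuity,
\begin{equation}
\label{eq-L}
\Big\|\sum_{\nu\in S}c_\nu\zeta_\nu w_\nu-y\Big\|\leq1+\frac{|t|}{r}\,,\qquad(t,\zeta)\in L\,.
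\end{equation}
Since $\Gamma$ is dense and $U(1)^S$ is compact, the Lie group $L$ projects onto $\RM$. It therefore contains a one-parameter subgroup $t\mapsto(t,(e^{-\imath tp_\nu})_{\nu\in S})$. Let $L_0$ be the compact kernel of the projection, and let $S'$ be the set of $\nu\in S$ such that $\zeta_\nu=1$ on $L_0$. Averaging (\ref{eq-L}) over a coset of $L_0$ gives
$$\|y_t-y\|\leq1+\frac{|t|}{r}\,,\qquad y_t=\sum_{\nu\in S'}c_\nu e^{-\imath tp_\nu}w_\nu\,.$$
For $\nu\in S'$ and $\chi\in\Gamma$, the definition of $S'$ implies $\sigma(\chi,\nu)=e^{-\imath\chi p_\nu}$, that is, $w_\nu w_\chi w_\nu^\ast=e^{\imath\chi p_\nu}w_\chi$. In view of (\ref{eq-entries}), the unitary
$$W_\nu=\sum_ie^{\imath p_\nu\chi_i}\,s_iw_\nu s_i^\ast$$
implements $\alpha_{p_\nu}$. Let
$$Y=\sum_{\nu\in S'}c_\nu\hat f(p_\nu)\,W_\nu
=\sum_is_i\Big(\int f(t)\,y_{t-\chi_i}\,dt\Big)s_i^\ast\,.$$
Only terms with $|p_\nu|<p_0$ contribute, and $\|Y-\tilde y\|\leq\int|f(t)|(2+|t|/r)\,dt$. Grouping the terms according to the value of $p_\nu$ proves (\ref{eq-Y}).

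\step (iv) The term $Y_0$, which may be zero, is central in $\Mm$. Let $\lambda$ be a point of its spectrum and let $P\neq0$ be a central projection with $\|(Y_0-\lambda)P\|\leq1$. Let $\mu$ belong to the spectrum of $h$, and let $\varphi\geq0$ be continuous, supported in $[\mu-1,\mu+1]$, with $\varphi(\mu)>0$. Since $aY_pa=a\alpha_p(a)Y_p$, Result~\ref{res-outer} provides a positive $a\in\overline{\varphi(h)\Aa\varphi(h)}$ of norm one with $\|a(Y-Y_0)a\|\leq1$. Moreover $\|(h-\mu)a\|\leq1$, and $\|a^2P\|=1$ because $\Aa$ is simple. The identity
$$(\mu-\lambda)a^2P=a\big\{(\mu-h)+(h-Y)+(Y-Y_0)+(Y_0-\lambda)\big\}aP$$
then gives $|\mu-\lambda|\leq C_1+3$. Hence the spectrum of $h$ has diameter at most $2C_1+6$. Its convex hull contains $\omega(\EM_0(h))=0$, so $\|h\|\leq2C_1+6$.
\EndProof

\subsection{Proof of Theorem~\ref{th-ap}}

The implication (i)$\Rightarrow$(ii) is trivial and (ii)$\Rightarrow$(iv) follows from Theorem~\ref{th-rm}. An inner perturbation of the generator of a flow generates a flow, so Lemma~\ref{lem-inv} gives (iii)$\Rightarrow$(i).

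Let (iv) hold and let $\delta:\Aa_\infty\to\Aa$ be a $\ast$-derivation. By Proposition~\ref{prop-homog}, $\delta^F-\delta_0=\imath\ad h_F$ on $\Aa_c$, with $h_F\in\Aa_c$ and $\EM_0(h_F)=0$. As this is a $\ast$-derivation, $h_F-h_F^\ast$ is a scalar, which is zero since its mean vanishes. Proposition~\ref{prop-gap} gives $\|h_F\|\leq2CN_r(\delta)$ for every $F$. In the limit,
$$\|\delta(a)-\delta_0(a)\|\leq4C\,N_r(\delta)\,\|a\|\,,$$
first for $a\in\Aa_c$, and then for $a\in\Aa_\infty$ by Result~\ref{res-cont}. By Result~\ref{res-sakai}, $\delta-\delta_0$ is an inner $\ast$-derivation, which is (iii).
\EndProof

\section{Noncommutative Tori}
\label{sect-tori}

\subsection{Kronecker Flows: Proof of Corollary~\ref{cor-kron}}

A Kronecker flow is almost periodic, so by Theorem~\ref{th-ap} it suffices to decide when it has real multiplication. A unitary implementing $\alpha_p$ is unique up to a scalar, and $\alpha_p$ commutes with the action of $\TM^2$. Hence this unitary is an eigenvector of that action, namely a multiple of some $U^mV^n$. It follows that
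$$\Lambda(\alpha)=\{(2\pi\tau,\,m+\rho n)\,;\,m,n\in\ZM,\ \tau-n\theta\in\ZM,\ \rho\tau+m\theta\in\ZM\}\,.$$
The first coordinate identifies $\Lambda(\alpha)$ with the group $J$ of those $\tau$ for which $\tau$ and $\rho\tau$ both belong to $\ZM+\ZM\theta$.

If $\alpha$ has real multiplication, $J$ has rank two, so multiplication by $\rho$ maps $\QM+\QM\theta$ into itself. Moreover $\rho$ is irrational: otherwise a period $p\neq0$ of the flow would give $(p,0)\in\Lambda(\alpha)$, contradicting Lemma~\ref{lem-lattice}. Thus $\rho=a+b\theta$ with $a,b\in\QM$ and $b\neq0$, and $\rho\theta\in\QM+\QM\theta$ shows that $\theta$ is quadratic.

Conversely, let $\theta$ and $\rho$ be irrational elements of the same quadratic field. Then $J$ has finite index in $\ZM+\ZM\theta$, which excludes case (b) of Lemma~\ref{lem-lattice}. For an irrational $\tau\in J$ the integer $n$ is nonzero, so $m+\rho n\neq0$. This excludes case (a).
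\EndProof

\subsection{The Torus Action: Proof of Theorem~\ref{th-torus}}

The algebra is the closed span of unitaries $U_\mu$, $\mu\in\ZM^d$. The group $\TM^d=\RM^d/2\pi\ZM^d$ acts by $\beta_k(U_\mu)=e^{\imath\langle k,\mu\rangle}U_\mu$, and $\Ad U_\lambda=\beta_{\Theta\lambda}$ for a real antisymmetric matrix $\Theta$. The image of $\Theta\ZM^d$ is dense in $\TM^d$, since a character $\mu\neq0$ trivial on it would make $U_\mu$ central. For a $C^1$ element $a$, let $\ell(a)$ be the Lipschitz constant of $k\mapsto\beta_k(a)$.

Let $\kappa>0$. By density there is $\mu$ with $|\mu|\geq1/\kappa$ such that $\Theta\mu$ is within $\kappa$ of the origin of $\TM^d$. Next, $\lambda$ is chosen with $\Theta\lambda$ close to $-\frac58\mu/|\mu|^2$ in $\TM^d$. If it is close enough, $(U_\mu,U_\lambda)$ is a Weyl pair and both its members satisfy $\|[y,a]\|\leq\kappa\,\ell(a)$.

Weyl pairs $(u_j,v_j)$ are now chosen inductively in this way, with $\kappa_j\leq4^{-j}$ and with $\kappa_j\ell(y)\leq\eta4^{-j}$ for all the unitaries $y$ already chosen. Proposition~\ref{prop-chain} applies, and (\ref{eq-delta}) converges on all $C^1$ elements, with $\|\delta(a)\|\leq C\ell(a)$. The Laurent polynomials are dense among the $C^1$ elements for the norm $\|a\|+\ell(a)$. So a closed operator which agrees with $\delta$ on them also agrees with $\delta$ on $\Dd$, and cannot generate a flow.
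\EndProof

\section{Appendix: Proof of Proposition~\ref{prop-chain}}
\label{sect-app}

\noindent A vacancy at site $n+1$ cuts off a chain of length $n$, on which any flow extending $\delta$ is essentially determined. Chains of odd length have a zero mode while chains of even length have a uniform gap. A single element of $\Aa$ would then detect the parity of an arbitrarily remote vacancy, contradicting hypothesis (b). Below, all constants implied by $O(\cdot)$ are absolute, and $o(1)$ refers to $n\to\infty$.

\subsection{Reordering Estimates}

Given a Weyl pair, every point of the circle is within $1/3$ of some $l\vartheta$ with $0\leq l\leq10$. Let $\phi\geq0$ be a fixed smooth function, equal to $1$ on $[-1/3,1/3]$ and supported in $[-1/2,1/2]$. Let
$$\phi_l=\phi(\cdot-l\vartheta)\Big(\sum_{l'=0}^{10}\phi(\cdot-l'\vartheta)^2\Big)^{-1/2}\,,\qquad b_l=v^{-l}\phi_l(u)\,.$$
These elements satisfy (\ref{eq-letter}), and
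\begin{equation}
\label{eq-col}
\sum_lb_l^\ast b_l=1\,,\qquad e\,b_l=b_l\,.
\end{equation}
The elements $z_j,e_j,x_j,g_j,b_{l,j}$ built from $(u_j,v_j)$, and their adjoints, will be called the {\em letters} of site $j$. They are contractions. By (\ref{eq-letter}), used twice, and hypothesis (a), letters of distinct sites $i,j$ commute up to $O(\eta4^{-\max\{i,j\}})$. In particular (\ref{eq-delta}) converges on $\Dd$. Summing over the sites gives the following rule.

\smallskip
\noindent {\bf (R)} {\em A letter of site $k$ can be moved across a product containing no letter of site $k$, and at most three letters of any other site, with an error $O(\eta k4^{-k})$.}
\smallskip

\noindent Let $P_n=e_1\cdots e_n$, with $P_0=1$, and let $Q_n=P_n\,g_{n+1}$.

\begin{lemma}
\label{lem-norm}
$\|Q_n\|\geq1-O(\eta)$, and $Q_{n+1}=z_{n+1}Q_nz_{n+1}^\ast g_{n+2}+o(1)$.
\end{lemma}

\Proof By (\ref{eq-col}) the column $(b_{l,j}P_{j-1})_l$ has norm $\|P_{j-1}\|$. By (R) it is within $O(\eta j4^{-j})$ of the column $(P_{j-1}b_{l,j})_l=(P_jb_{l,j})_l$, whose norm is at most $\|P_j\|$. Summing over $j$ gives $\|P_n\|\geq1-O(\eta)$. By (R) again, $z_{n+1}Q_nz_{n+1}^\ast=P_{n+1}+O(\eta n4^{-n})$. Both claims follow.
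\EndProof

\begin{lemma}
\label{lem-hop}
For $1\leq j\leq n$,
$$\delta(Q_n)=O(\eta)\,,\qquad
\delta(x_jQ_n)=\imath\,(2^{j-1}x_{j-1}+2^jx_{j+1})\,Q_n+O(\eta)\,,$$
where the terms containing $x_0$ or $x_{n+1}$ are to be omitted.
\end{lemma}

\Proof For a fixed $k$, let $\approx$ denote equality up to $O(\eta k2^{-k})$. These errors add up to $O(\eta)$. Only letters of the sites $k$ and $k+1$ will be moved, so that, after multiplication by $2^k$, each use of (R) is an instance of $\approx$. If $k\geq n+2$, then $[h_k,Q_n]\approx0$ and $[h_k,x_jQ_n]\approx0$.

Let $k\leq n+1$. If $k\leq n$, each of the two terms of $h_k$ has a starred letter at a site $\leq n+1$. Moved to its place in $Q_n$, this letter gives zero, because $x^\ast e=x^\ast g=0$. If $k=n+1$, the letter of site $n+1$ gives zero, because $xg=x^\ast g=0$. Hence $h_kQ_n\approx0$. The adjoint relations give $Q_nh_k\approx0$, and so $x_jQ_nh_k\approx0$.

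It remains to compute $h_kx_jQ_n$. If $k\notin\{j-1,j\}$, then $h_kx_jQ_n\approx x_jh_kQ_n\approx0$. If $k\in\{j-1,j\}$, let $i$ be the element of $\{k,k+1\}$ different from $j$. Then, by (\ref{eq-rel}),
$$h_kx_jQ_n=2^k\,x_jx_i^\ast x_jQ_n+2^k\,x_ix_j^\ast x_jQ_n\approx2^k\,x_iQ_n\,.$$
Finally, when $i=n+1$ the last expression is $\approx0$, since $xg=0$.
\EndProof

\subsection{Odd and Even Chains}

For $i\geq1$ let
$$c_{2i-1}=(-1/2)^{i-1}\,,\qquad d_{2i}=(-1/2)^{i-1}\sum_{l=1}^i2^{1-2l}\,,$$
all other $c_j$ and $d_j$ being zero. Then $\sum_j|c_j|=2$ and $\sum_j|d_j|\leq4/3$. For every $k\geq1$,
$$2^{k-1}c_{k-1}+2^kc_{k+1}=0\,,\qquad2^{k-1}d_{k-1}+2^kd_{k+1}=c_k\,.$$
Let $X_n=\sum_{j\leq n}c_jx_j$ and $Y_n=\sum_{j\leq n}d_jx_j$, and let $X\in\Aa$ be the norm limit of $X_n$. Since $c_{n+1}=0$ for $n$ odd and $d_{n+1}=0$ for $n$ even, Lemma~\ref{lem-hop} gives
\begin{equation}
\label{eq-parity}
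\begin{aligned}
\delta(X_nQ_n)&=O(\eta)&&\mbox{for $n$ odd,}\\
\delta(Y_nQ_n)&=\imath X_nQ_n+O(\eta)\qquad&&\mbox{for $n$ even.}
\end{aligned}
\end{equation}
Moreover $x_1^\ast x_1Q_n=Q_n$, while $x_1^\ast x_jQ_n=[x_1^\ast,x_j]Q_n=O(\eta)$ for $j\geq2$. So Lemma~\ref{lem-norm} implies
\begin{equation}
\label{eq-lower}
\|X_nQ_n\|\geq\|x_1^\ast X_nQ_n\|\geq1-O(\eta)\,.
\end{equation}

\subsection{End of the Proof}

Suppose that $\gamma$ is a flow whose generator extends $\delta$. Then $\gamma_t(a)-a=\int_0^t\gamma_s(\delta(a))\,ds$ for $a\in\Dd$. Let
$$Z=\frac18\int_0^8\gamma_t(X)\,dt\ \in\Aa\,.$$
By Lemma~\ref{lem-hop}, $\gamma_t(Q_n)=Q_n+O(\eta)$ for $0\leq t\leq8$. Since $\gamma_t$ is multiplicative,
$$ZQ_n=\frac18\int_0^8\gamma_t(X_nQ_n)\,dt+O(\eta)+o(1)\,.$$
For $n$ odd, (\ref{eq-parity}) and (\ref{eq-lower}) give $\|ZQ_n\|\geq1-O(\eta)-o(1)$. For $n$ even, (\ref{eq-parity}) gives
$$\|ZQ_n\|\leq\frac18\,\|\gamma_8(Y_nQ_n)-Y_nQ_n\|+O(\eta)+o(1)\leq\frac13+O(\eta)+o(1)\,.$$
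On the other hand, $\|[z_{n+1},Z]\|\to0$ by hypothesis (b). Hence Lemma~\ref{lem-norm} implies $\|ZQ_{n+1}\|\leq\|ZQ_n\|+o(1)$. Letting $n\to\infty$ along the even integers leads to $1\leq1/3+O(\eta)$, which is false if $\eta$ is small enough.
\EndProof

\begin{thebibliography}{99}

\bibitem{Ak65} N.~I.~Akhiezer, {\em The classical moment problem and some related questions in analysis}, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{BMR10} J.~V.~Bellissard, M.~Marcolli, K.~Reihani, ``Dynamical systems on spectral metric spaces'', {\tt arXiv:1008.4617}, (2010).

\bibitem{BNS91} F.~Benatti, H.~Narnhofer, G.~L.~Sewell, ``A non-commutative version of the Arnold cat map'', {\em Lett. Math. Phys.} {\bf 21} (1991), 157-172.

\bibitem{Be32} A.~S.~Besicovitch, {\em Almost periodic functions}, Cambridge Univ. Press, 1932.

\bibitem{Br86} O.~Bratteli, {\em Derivations, dissipations and group actions on $C^\ast$-algebras}, Lecture Notes in Math. 1229, Springer, 1986.

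\bibitem{BDGR85} O.~Bratteli, T.~Digernes, F.~Goodman, D.~W.~Robinson, ``Integration in abelian $C^\ast$-dynamical systems'', {\em Publ. RIMS} {\bf 21} (1985), 1001-1030.

\bibitem{BEJ84} O.~Bratteli, G.~A.~Elliott, P.~E.~T.~J{\o}rgensen, ``Decomposition of unbounded derivations into invariant and approximately inner parts'', {\em J. Reine Angew. Math.} {\bf 346} (1984), 166-193.

\bibitem{BK86} O.~Bratteli, A.~Kishimoto, ``Derivations and free group actions on $C^\ast$-algebras'', {\em J. Operator Theory} {\bf 15} (1986), 377-410.

\bibitem{Co77} A.~Connes, ``Periodic automorphisms of the hyperfinite factor of type II$_1$'', {\em Acta Sci. Math. (Szeged)} {\bf 39} (1977), 39-66.

\bibitem{HM26} C.~Houdayer, A.~Marrakchi, ``The classification of flows on II$_1$ factors and Connes' bicentralizer problem'', {\tt arXiv:2609.11462}, (2026).

\bibitem{Ik86} A.~Ikunishi, ``Derivations in covariant representations of $C^\ast$-algebras'', {\em Publ. RIMS} {\bf 22} (1986), 527-536.

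\bibitem{Ki81} A.~Kishimoto, ``Outer automorphisms and reduced crossed products of simple $C^\ast$-algebras'', {\em Comm. Math. Phys.} {\bf 81} (1981), 429-435.

\bibitem{Ki84} A.~Kishimoto, ``Derivations with a domain condition'', {\em Yokohama Math. J.} {\bf 32} (1984), 215-223.

\bibitem{Lo79} R.~Longo, ``Automatic relative boundedness of derivations in $C^\ast$-algebras'', {\em J. Funct. Anal.} {\bf 34} (1979), 21-28.

\bibitem{Ma04} Yu.~I.~Manin, ``Real multiplication and noncommutative geometry (ein Alterstraum)'', in {\em The legacy of Niels Henrik Abel}, Springer, Berlin, 2004, pp. 685-727.

\bibitem{Mar08} M.~Marcolli, ``Solvmanifolds and noncommutative tori with real multiplication'', {\em Commun. Number Theory Phys.} {\bf 2} (2008), no. 2.

\bibitem{OPT80} D.~Olesen, G.~K.~Pedersen, M.~Takesaki, ``Ergodic actions of compact abelian groups'', {\em J. Operator Theory} {\bf 3} (1980), 237-269.

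\bibitem{Sa68} S.~Sakai, ``Derivations of simple $C^\ast$-algebras'', {\em J. Funct. Anal.} {\bf 2} (1968), 202-206.

\end{thebibliography}
\end{document}
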